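\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newenvironment{state}[1]{\par\medskip\noindent{\bf #1} \itshape}{\par\medskip}
\newcommand{\pf}{\par\noindent{\bf Proof:} }

\title{Riemann--Hurwitz and the H\"older exponent\\ of branched minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{Contents}
\begin{center}\small
\begin{tabular}{ll}
\S0 & Introduction\\
\S1 & Preliminaries\\
\S2 & Estimates for $q$-valued gradient fields\\
\S3 & Two inequalities for a class of linear equations\\
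\S4 & Homogeneous harmonic fields on $\R^3$\\
\S5 & Growth results for 3-valued fields\\
\S6 & Regularity of $u$ when $n=3$\\
\S7 & A frequency function for $Du$ and the case $n\ge4$
\end{tabular}
\end{center}

\section*{Introduction}

Simon and Wickramasekera \cite{SW16} proved that a 2-valued $C^{1,\mu}$ function on a domain in $\R^n$ with stationary graph is of class $C^{1,1/2}$, and that its branch set has dimension at most $n-2$. Luchese \cite{Luc26a}, using \cite{KMW26}, has extended the dimension bound to $Q$-valued functions. The natural extension of the regularity theorem would be $C^{1,1/Q}$ regularity. Nothing better is possible, because of the area minimizing graph $\{(z,\xi)\in\C^2:\xi^Q=z^{Q+1}\}\times\R^{n-2}$. Stanbury \cite{Sta26} obtains the exponent $1/Q$ when $n=2$. For $n\ge3$ and $Q\ge3$ the papers \cite{Luc26a,Luc26c,Sta26} give a positive exponent which is not explicit, and \cite{Sta26} lists the optimal exponent as open in all these cases, even for harmonic functions.

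Here we settle the first of these cases, $n=Q=3$, and for $n=3$ and every $Q$ we determine the exponent up to an error less than $1/(2Q^2)$. Let
$$\alpha_3=\tfrac13,\qquad \alpha_Q=\sqrt{1+\tfrac2Q}-1\quad(Q\ge4),\qquad\text{so that}\quad \frac1{Q+\frac12}<\alpha_Q\le\frac1Q .$$
In Theorems 6.2 and 7.2 we prove the following, in every codimension and without any stability hypothesis.

\medskip
{\it Let $u$ be a $Q$-valued $C^{1,\mu}$ function ($Q\ge3$, $\mu>0$) with stationary graph on an open subset of\/ $\R^n$. If $n=3$, then $u$ is locally $C^{1,\alpha_Q}$. If $n\ge4$, then $Du$ satisfies a pointwise H\"older condition with exponent $\alpha_Q$ at every point outside a set of Hausdorff dimension at most $n-4$.}
\medskip

For $Q=3$ the exponent is optimal in both statements, and as $Q\to\infty$ it is asymptotically optimal, including the constant. We do not obtain the full $C^{1,1/Q}$ statement. For $Q\ge4$ the gap between $\alpha_Q$ and $1/Q$ remains (Remark 4.4 identifies what is left to exclude), and for $n\ge4$ we do not show that the exceptional set is empty.

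For $Q=2$ the exponent is found by reducing to dimension two, using that all the sheets meet at each branch point. For $Q\ge3$ the sheets of a homogeneous blow-up might meet only in pairs away from the origin, so this reduction is not available. Instead we regard a homogeneous blow-up on $\R^3$ as a branched cover of $S^2$, and study the product of the distances between the gradients of its sheets. The Riemann--Hurwitz formula bounds the number of zeros of this product from below, and a Dirac equation bounds it from above in terms of the degree of homogeneity. For $Q=3$ a Wronskian then closes the remaining gap. The endpoint exponent $1/3$ needs a further argument (\S5), because a triple branch line may break up at an arbitrarily small scale.

Several tools are borrowed. The inequalities of \S3 are local forms of B\"ar's eigenvalue estimate \cite{Bar92}, with zeros counted as in \cite{FLPP01,Bra15}, and of the quaternionic Pl\"ucker formula of Ferus, Leschke, Pedit and Pinkall \cite{FLPP01}. The use of a null Lagrangian to show that gradients minimize energy is from \cite{Sta26}, and H\"older estimates of the type in Lemma 2.5 are in \cite{Sta26,Luc26c}. The blow-up relative to a cylindrical solution in \S5 follows the pattern of \cite{Sim93,KW17}. The dimension reduction in \S7 is Almgren's \cite{Alm00}; compare the planar frequency function in \cite{KMW26}.

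\section*{1\quad Preliminaries}

Throughout, $n\ge3$, $k\ge1$, $Q\ge3$, $\alpha=\alpha_Q$ and $1\le q\le Q$. We use the theory of $q$-valued functions as in \cite{DS11}, and $\cG$ is the usual metric on unordered $q$-tuples. Expressions such as $|w|^2$, $|Dw|^2$ and $w\cdot D_rw$ are summed over the values (``sheets'') of $w$, and $w_{\rm av}$ is the average of the values.

A function $u=\{u_1,\dots,u_Q\}$, with $u_i\in\R^k$, is $C^1$ if it is approximated to first order at each point by $Q$ affine functions and the jet $\{(u_i,Du_i)\}$ is continuous. It is $C^{1,\mu}$ if also $Du$ is locally $\mu$-H\"older continuous. Near any point $x$ such a function splits into $C^{1,\mu}$ \emph{pieces}, one for each distinct value of the jet at $x$ \cite[Proposition 2.6]{Luc26a}. The branch set $\mathcal B_u$ consists of the points near which $u$ is not given by $Q$ single-valued $C^1$ functions.

From now on $u$ is a $Q$-valued $C^{1,\mu}$ function on an open set $\Omega\subset\R^n$, and its graph, counted with multiplicity, is a stationary varifold in $\Omega\times\R^k$. By \cite[Theorem 5.7]{Luc26a},
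$$\dim_{\mathcal H}\mathcal B_u\le n-2.\leqno{\bf1.1}$$
By \cite[Theorem 1]{Luc26b}, away from $\mathcal B_u$ the sheets are smooth solutions of the minimal surface system
$$\textstyle\sum_{a,b}g^{ab}(Du_i)D_aD_bu_i=0,\qquad (g^{ab}(p))=(I+p^Tp)^{-1}.\leqno{\bf1.2}$$
These two properties pass to pieces. Given $x\in\Omega$ and a $k\times n$ matrix $p$, put $L_p=(I+p^Tp)^{-1/2}$ and
$$w(y)=\bigl(Du(x+L_py)-p\bigr)L_p=D_y\bigl(u(x+L_py)-pL_py\bigr).\leqno{\bf1.3}$$
With the divergence taken row by row, 1.2 gives $\dvg w_i=\sum(g^{ab}(p)-g^{ab}(Du_i))D_aD_bu_i$. Hence, off the branch set,
$$|\dvg w_i|\le\Lambda|w_i|\,|Dw_i|,\leqno{\bf1.4}$$
where $\Lambda$ depends only on $n$, $k$ and bounds for $|p|$ and $|Du|$.

For a $q$-valued $W^{1,2}$ function $w$ we write
$$\cD(r)=r^{2-n}\int_{B_r}|Dw|^2,\qquad H(r)=r^{1-n}\int_{\partial B_r}|w|^2,\qquad N(r)=\cD(r)/H(r),$$
and $\cN(y)$ is the limit as $r\downarrow0$ of $N(r)$ computed in balls centered at $y$.

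\medskip\noindent{\bf1.5 Dirichlet minimizers.} We use the following facts about a Dirichlet minimizing $q$-valued function $w$. For (1) and (2) see \cite{Alm00} or \cite[Chapter 3]{DS11}, and for (3) see \cite{KW17,DMSV18}.

(1) $\int_{B_r}|Dw|^2\le\kappa_0\,r\int_{\partial B_r}|D_{\rm tan}w|^2$, where $\kappa_0<1/(n-2)$ depends only on $q$ and the dimensions.

(2) $rH'=2\cD$. If $w\not\equiv0$, then $N$ is nondecreasing, and $N\equiv\beta$ exactly when $w$ is homogeneous of degree $\beta$. In that case $\cN(y)\le\beta$ for all $y$, and equality implies that $w$ is invariant under translations along $y$.

(3) Call a point regular if near it $w$ is given by smooth sheets, any two of which are identical or nowhere equal. The remaining (singular) points form a closed, countably $(n-2)$-rectifiable set.

\section*{2\quad Estimates for $q$-valued gradient fields}

Let $\cW$ be the class of $q$-valued $W^{1,2}_{\rm loc}$ functions $w$, with values in the $k\times n$ matrices, such that the derivative of each row of each sheet is a.e.\ a symmetric matrix. If also $\dvg w=0$ a.e.\ on each sheet, we call $w$ a \emph{harmonic field}. Each row $w^{(\kappa)}$ of a function in $\cW$ belongs to $\cW$ with $k=1$.

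If $f,g$ are two real components of any $q$-valued $W^{1,2}$ function and $[f,g]_{ab}=D_afD_bg-D_bfD_ag$, then for compactly supported Lipschitz $\phi$
$$\int\phi\,[f,g]_{ab}=-\int f\,[\phi,g]_{ab}.\leqno{\bf2.1}$$
For Lipschitz functions this holds because the graph is a current without interior boundary \cite[Theorem 2.1]{DS15}. The general case follows by the Lipschitz approximation of \cite{DS11}. Applying 2.1 to the derivatives of $\phi\in C_c^\infty$ and adding, we get
$$\int\bigl(D_c\phi\,[f,g]_{ab}+D_a\phi\,[f,g]_{bc}+D_b\phi\,[f,g]_{ca}\bigr)=0.\leqno{\bf2.2}$$
Now let $w=(w^1,\dots,w^n)\in\cW$ with $k=1$, and let $g=e\cdot w-c$, where $e\in\R^n$ and $c\in\R$. By symmetry $Dg=D_ew$. Apply 2.1 to the pair $g,w^b$ in the directions $e,e_b$ and sum over $b$. This gives
$$\int D(\phi g)\cdot Dg=\int D_e(\phi g)\dvg w .\leqno{\bf2.3}$$
With $\phi^2$ in place of $\phi$ we deduce
$$\int\phi^2|D_ew|^2\le C\int|D\phi|^2(e\cdot w-c)^2+C|e|^2\int\phi^2|\dvg w|^2.\leqno{\bf2.4}$$

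\begin{state}{2.5 Lemma.}
Harmonic fields are locally Dirichlet minimizing. There are $\eps_1>0$ and $\nu\in(0,1)$, depending on $n,k,Q$, such that if $w\in\cW$ and $|\dvg w|\le\eps_1|Dw|$ on $B_R$, then $r^{-2\nu}\cD(r)$ is nondecreasing on $(0,R)$ and $R^{\nu}[w]_{\nu,B_{R/2}}\le C\cD(R)^{1/2}$.
\end{state}

\pf Let $M(A)=\tr(A^2)-(\tr A)^2$. This is a sum of $2\times2$ minors and satisfies $M(A)\le|A|^2$. For symmetric $A$ it equals $|A|^2-(\tr A)^2$. Suppose $|\dvg w|\le\eps|Dw|$ and $v=w$ outside $B_r$. By 2.1 with $\phi=1$ near $\overline B_r$, summing over rows,
$$(1-\eps^2)\int_{B_r}|Dw|^2\le\int_{B_r}M(Dw)=\int_{B_r}M(Dv)\le\int_{B_r}|Dv|^2 .$$
The case $\eps=0$ is the first claim. If $v$ is minimizing in $B_r$ and $\eps_1,\nu$ are small, then 1.5(1) gives $(n-2+2\nu)\int_{B_r}|Dw|^2\le r\int_{\partial B_r}|Dw|^2$ for a.e.\ $r$. This is the stated monotonicity. It holds about every center, so the H\"older estimate follows from Morrey's lemma \cite[Proposition 2.14]{DS11}.

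\begin{state}{2.6 Lemma.}
Let $w_\ell\in\cW$ be $q$-valued functions on balls exhausting $\R^n$. Suppose that on each fixed ball the energies are bounded and $|\dvg w_\ell|\le o(1)|Dw_\ell|$. Then, for a subsequence, $w_\ell$ splits on balls exhausting $\R^n$ into functions $w_{\ell,1},\dots,w_{\ell,S}$ such that $w_{\ell,s}-(w_{\ell,s})_{\rm av}(0)$ converges locally uniformly to a harmonic field $\varphi_s$. Moreover $|D_ew^{(\kappa)}_{\ell,s}|^2dx\to|D_e\varphi^{(\kappa)}_s|^2dx$ as measures, for every $e$, $s$ and $\kappa$.
\end{state}

\pf By 2.5 the $w_\ell$ are locally equicontinuous. Pass to a subsequence along which each distance between two of the values at $0$ either stays bounded or tends to infinity. Grouping the values accordingly gives the splitting, and the Arzel\`a--Ascoli theorem gives the limits. For any linear map $L$ the functional $\int|L(Dw)|^2$ is weakly lower semicontinuous \cite{DFS11}, so the limits are harmonic fields. Finally, for a single row, 2.3 reads
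$$\int\phi|D_ew|^2=\tfrac12\int g^2\Delta\phi+\int D_e(\phi g)\dvg w,$$
and the right side passes to the limit.

\medskip
In particular, by 1.5(2), the rescalings $\varphi(r\,\cdot)/H(r)^{1/2}$ of a nonzero harmonic field subconverge, as $r\downarrow0$, to nonzero homogeneous harmonic fields of degree $\cN(0)$. For an entire field with $N$ bounded the same holds as $r\uparrow\infty$, with degree $\lim_{r\uparrow\infty}N(r)$.

\begin{state}{2.7 Lemma.}
$Du\in W^{1,2}_{\rm loc}$. Hence the function $w$ in 1.3 belongs to $\cW$.
\end{state}

\pf By splitting into pieces and using 1.3 and 1.4 in a small ball, it suffices to prove the following. Let $v$ be a $q$-valued $C^{1,\mu}$ function which, off a closed set $\mathcal B$ of dimension at most $n-2$, has smooth sheets with $|\Delta v_i|\le\frac12|D^2v_i|$. Then $Dv\in W^{1,2}_{\rm loc}$.

Let $K$ be the set of points of $\mathcal B$ at which the jet of $v$ has only one value. By induction on $q$, $Dv\in W^{1,2}_{\rm loc}$ off $K$; for $q=1$ this is clear, since then $K=\mathcal B$. Define
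$$T(\phi)=\int\Bigl(|Dv|^2\Delta\phi-\textstyle\sum_{a,b}D_av\cdot D_bv\,D_aD_b\phi\Bigr).$$
If $\phi\ge0$ is supported off $K$, then 2.1 and an integration by parts give
$$T(\phi)=\int\phi\,M(D^2v)\ge\tfrac34\int\phi|D^2v|^2.\leqno(1)$$
For any $\phi\in C^\infty_c$, $T(\phi)$ is unchanged if one linear function is subtracted from all the sheets, because $\sum_iDv_i$ is the gradient of a single-valued function. So if $\phi$ is supported within distance $Cs$ of a point of $K$ and $|D^2\phi|\le Cs^{-2}$, then $|T(\phi)|\le Cs^{n-2+2\mu}$.

Fix $\phi\ge0$. Cover $K\cap\operatorname{spt}\phi$ by finitely many nonoverlapping dyadic cubes meeting $K$, with sides $s_j$ and with $\sum s_j^{n-2+2\mu}$ arbitrarily small. The Harvey--Polking construction \cite[Lemma 3.1]{HP70} gives smooth $\psi_j\ge0$, supported in the doubled cubes, with $|D^m\psi_j|\le Cs_j^{-m}$ for $m\le2$, $\sum\psi_j\le1$, and $\sum\psi_j=1$ near the cubes. Apply (1) to $\phi(1-\sum\psi_j)$ and let the cover shrink. By Fatou's lemma $\frac34\int_{K^c}\phi|D^2v|^2\le T(\phi)<\infty$. As $\mathcal H^{n-1}(K)=0$, the set $K$ is removable for $W^{1,2}$.

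\section*{3\quad Two inequalities for a class of linear equations}

On $\C^2$, with its Hermitian product, let $J(X_1,X_2)=(\bar X_2,-\bar X_1)$. Then $J$ is an antilinear isometry, $J^2=-1$, and $JX\perp X$. The complex matrices commuting with $J$ are the quaternions $\chi=\bigl(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\bigr)$. They satisfy $|\chi X|=|\chi||X|$, where $|\chi|^2=|a|^2+|b|^2$, and if $X\ne0$ then every $Y\in\C^2$ equals $\chi X$ for a unique such $\chi$. With $\partial=\partial/\partial z$, and $U$ a smooth complex function on a plane domain, we consider smooth solutions of
$$\db X=U\,JX.\leqno{\bf3.1}$$

\begin{state}{3.2 Lemma.}
If $X$ is a nowhere zero solution of 3.1 and $V=|X|^{-2}\langle\partial X,JX\rangle$, then $\partial\db\log|X|^2=|V|^2-|U|^2$.
\end{state}

\pf Since $\db X\perp X$, we have $\partial|X|^2=\langle\partial X,X\rangle$. Also $\partial(JX)=J\db X=-\bar UX$. Therefore
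$$\db\partial|X|^2=\langle\partial(UJX),X\rangle+|\partial X|^2=|\partial X|^2-|U|^2|X|^2 .$$
Now use the orthogonal decomposition $\partial X=(\partial\log|X|^2)X+V\,JX$.

\begin{state}{3.3 Lemma.}
Let $X$ and $Y=\chi X$ be nowhere zero solutions of 3.1, and let $W=|X|\,|\partial Y-\chi\partial X|$. Then $W=|X|^2|D_1\chi|=|X|^2|D_2\chi|$, and
$$\partial\db\log W^2\ge-|U|^2\quad\text{where }W\neq0 .$$
Also $W\le|X||\partial Y|+|Y||\partial X|$, and $W$ is unchanged if $(X,Y)$ is replaced by $(Y,X)$ or by $(-X,Y-X)$.
\end{state}

\pf The equation for $Y$ says that $(\db\chi)X=0$, and applying $J$ gives $(\partial\chi)JX=0$. Put $Z=(\partial\chi)X=\partial Y-\chi\partial X$. Then $(D_1\chi)X=Z$ and $(D_2\chi)X=iZ$, which proves the first claim. Also $JZ=(\db\chi)JX$. Applying $\partial$ to $(\db\chi)X=0$, we find
$$\db Z=(\partial\db\chi)X+U(\partial\chi)JX=-(\db\chi)\partial X=-V\,JZ .$$
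Thus $Z$ solves 3.1 with $-V$ in place of $U$. By 3.2, $\partial\db\log|Z|^2\ge-|V|^2$ where $Z\ne0$. Adding 3.2 for $X$ gives the differential inequality. The upper bound for $W$ follows from $|\chi||X|=|Y|$. The first substitution replaces $Z$ by $-\chi^{-1}Z$, and the second replaces $\chi$ by $1-\chi$; neither changes $W$.

\section*{4\quad Homogeneous harmonic fields on $\R^3$}

In this section and the next, $n=3$ and $k=1$. Let $w$ be a smooth single-valued harmonic field on an open cone, homogeneous of degree $\beta>0$, and put $\gamma=1+\beta$. Then $w$ is the gradient of the harmonic function $h=x\cdot w/\gamma$, which is homogeneous of degree $\gamma$. Parametrize $S^2$ by
$$x=\rho^{-1}(2\operatorname{Re}z,\,2\operatorname{Im}z,\,1-|z|^2),\qquad\rho=1+|z|^2 .$$
On the sphere $\rho^2h_{z\bar z}=-\gamma(\gamma+1)h$. Define
$$X_w=\begin{pmatrix}h_z+\gamma\bar zh/\rho\\ zh_z-\gamma h/\rho\end{pmatrix}
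=\frac1\rho\,\mathsf q(w)\begin{pmatrix}1\\-\bar z\end{pmatrix},\qquad
\mathsf q(w)=\begin{pmatrix}w^1-iw^2&w^3\\-w^3&w^1+iw^2\end{pmatrix}.$$
The two expressions agree because $h_z=w\cdot x_z$ and $\gamma h=w\cdot x$. Differentiating the first and taking the length of the second, we obtain
$$\db X_w=\frac\gamma\rho\,JX_w,\qquad|X_w|^2=\frac{|w|^2}\rho .\leqno{\bf4.1}$$
So \S3 applies with $U=\gamma/\rho$, for which $|U|^2=\gamma^2\,\partial\db\log\rho$. Since $X_2=zX_1-\gamma h$, we also have $\langle\partial X,JX\rangle=-X_1^2+\gamma h_zX_1-\gamma h\,\partial X_1$ for $X=X_w$. Where $h=0$ this equals $\beta h_z^2$, so
$$V\ne0\quad\text{wherever }h=0\text{ and }w\ne0.\leqno{\bf4.2}$$

\begin{state}{4.3 Theorem.}
If a nonzero $q$-valued harmonic field on $\R^3$ is homogeneous of degree $\beta>0$, then $(1+\beta)^2>1+2/q$.
\end{state}

\pf We may assume $\beta<1$. Call the field $w$, and let $\mathcal Z$ be the set of its singular points on $S^2$. By 2.5 and 1.5(3), the cone over $\mathcal Z$ has $\sigma$-finite length, so the compact set $\mathcal Z$ is countable. The distinct values of $w$ form a covering space of the connected set $S^2\setminus\mathcal Z$. Each component of this covering defines a homogeneous harmonic field, since a closed set of zero area is removable for $W^{1,2}$. Passing to a nonzero component can only decrease $q$. We may therefore assume that the covering is connected and that the values $w_1,\dots,w_q$ are distinct off $\mathcal Z$. The average $w_{\rm av}$ is harmonic and homogeneous of degree $\beta\in(0,1)$, so it vanishes. In particular $q\ge2$. Choose coordinates so that $z=\infty$ is not in $\mathcal Z$.

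By 4.1 and 3.2, applied locally to the differences $w_i-w_j$, the single-valued function
$$F=\sum_{i<j}\Bigl(\log|w_i-w_j|^2+(\gamma^2-1)\log\rho\Bigr)$$
satisfies $\partial\db F=\sum_{i<j}|V_{ij}|^2\ge0$ on $\C\setminus\mathcal Z$. It is bounded above near the polar set $\mathcal Z$, so it extends to a subharmonic function on $\C$. At infinity $F=q(q-1)(\gamma^2-1)\log|z|+O(1)$. Hence the measure $\omega=\frac1{2\pi}\Delta F$ has total mass
$$\omega(\C)=q(q-1)(\gamma^2-1).\leqno(1)$$

Let $P$ be an isolated point of $\mathcal Z$. Let the monodromy about $P$ have cycles of lengths $q_1,q_2,\dots$, and put $b_P=\sum_m(q_m-1)$. On the $m$th cycle, $w$ is a bounded single-valued function of $\xi=(z-P)^{1/q_m}$ in a punctured disk. Since $\Delta_{S^2}w=-\beta(\beta+1)w$, it solves $\Delta_\xi w+cw=0$ with $c$ smooth in the full disk. So it extends smoothly across $\xi=0$. For sheets $i,j$ in this cycle we conclude that
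$$|w_i-w_j|\le C|z-P|^{1/q_m},\qquad|Dw_i|\le C|z-P|^{-1+1/q_m}.\leqno(2)$$
The cycle contains $q_m(q_m-1)/2$ pairs, so $F\le b_P\log|z-P|+C$ near $P$. Therefore
$$\omega(\{P\})\ge b_P.\leqno(3)$$
If $b_P=0$, then all sheets extend smoothly across $P$, and two of them agree at $P$ because $P$ is singular; in this case $\omega(\{P\})\ge2$. Thus each isolated point of $\mathcal Z$ has mass at least $1$, and by (1) there are finitely many. The isolated points of a countable compact set are dense in it, so $\mathcal Z$ is finite.

The covering now compactifies to a connected closed surface, of genus $g$ say, and the Riemann--Hurwitz formula gives $\sum_Pb_P=2q-2+2g$. Moreover $x\cdot w_i=x\cdot w_j$ at some point of $S^2\setminus\mathcal Z$ for some $i\ne j$, since otherwise the order of these numbers would trivialize the covering. We may take this point different from $z=\infty$, and then $\omega(\C\setminus\mathcal Z)>0$ by 4.2. With (1) and (3) this gives
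$$2q-2+2g<q(q-1)(\gamma^2-1),\leqno(4)$$
and the theorem follows since $g\ge0$.

\medskip\noindent{\bf4.4 Remark:} If $\beta\le1/q$, then the right side of (4) is less than $2q-1$, so $g=0$ and $\sum b_P=2q-2$. Thus the sharp bound $\beta\ge1/q$ holds for every $q$, unless possibly the branched cover is a sphere. The next theorem disposes of this case for $q=3$.

\medskip
We call a 3-valued field \emph{cylindrical} if, after an orthogonal change of coordinates, it has the form $w^1-iw^2=c(x_1+ix_2)^{1/3}$, $w^3=0$, with $c\in\C\setminus\{0\}$.

\begin{state}{4.5 Theorem.}
If a nonzero 3-valued harmonic field on $\R^3$ is homogeneous of degree $\beta\in(0,\frac13]$, then $\beta=\frac13$ and the field is cylindrical.
\end{state}

\pf Since $\sqrt2-1>\frac13$, Theorem 4.3 excludes nonzero components with one or two sheets. So we are in the situation of the preceding proof with $q=3$, and $\sum b_P=4$ by 4.4. Form $W$ as in 3.3 from $X=X_{w_2-w_1}$ and $Y=X_{w_3-w_1}$. By the last part of 3.3, $W$ does not depend on the labeling of the sheets, so it is single-valued on $\C\setminus\mathcal Z$. Put
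$$G=W^2\rho^{\gamma^2}\prod_{P\in\mathcal Z}|z-P|^{b_P}.$$
By 3.3, $\log G$ is subharmonic where $G>0$. Hence $G$ is subharmonic on $\C\setminus\mathcal Z$.

By (2) in the preceding proof and the upper bound in 3.3, near $P\in\mathcal Z$ the function $W^2$ is $O(1)$, $O(|z-P|^{-1})$ or $O(|z-P|^{-4/3})$ according as $b_P$ is $0$, $1$ or $2$. So $G$ is bounded near $P$ and extends subharmonically to $\C$. The quaternion $\chi=\mathsf q(w_3-w_1)\mathsf q(w_2-w_1)^{-1}$ is smooth on $S^2$ near $z=\infty$. Therefore $|D_1\chi|=O(|z|^{-2})$ and $W=O(|z|^{-4})$, which gives
$$G=O(|z|^{-8+2\gamma^2+4})\quad\text{as }z\to\infty .$$
As $\gamma^2\le16/9<2$, the maximum principle gives $G\equiv0$. Thus $\chi$ is locally constant, and so are the ratios of the three distances $|w_i-w_j|$.

Take $P$ with $b_P>0$. One of the three distances tends to zero at $P$, hence all of them do. Since $w_{\rm av}=0$, all three values of $w(P)$ vanish. The sheets are smooth functions of $\xi$, so $|w(x)|\le C|x-P|^{1/3}$ near $P$, and hence $\cN(P)\ge\frac13\ge\beta$. By 1.5(2), $\beta=\frac13$ and $w$ is invariant in the direction $P$, which we take to be $e_3$. Then $Dw^3=D_3w=0$, so $w^3=0$ by homogeneity. The remaining equations say that $w^1-iw^2$ is holomorphic in $x_1+ix_2$, and it is homogeneous of degree $\frac13$.

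\section*{5\quad Growth results for 3-valued fields}

Fix a smooth, radial, radially nonincreasing function $\zeta\ge0$ on $\R^3$ which is positive exactly on $B_{1/2}$. For $w\in\cW$ define
$$\Phi(r)=r^{-1}\int\zeta(x/r)|Dw|^2,\qquad\cE(r)=\min_{|e|=1}r^{-1}\int_{B_r}|D_ew|^2 .$$
Then $C^{-1}\cD(r/4)\le\Phi(r)\le C\cD(r)$ and $\cE\le\cD$. We first show that $\Phi$ decays at the two-dimensional rate, up to an error controlled by $\cE$. We then show that near a cylindrical field $\cE$ decays at a faster rate.

\begin{state}{5.1 Lemma.}
If $w\in\cW$ is 3-valued on $B_1$ and $\theta\in(0,1)$, then
$$\Phi(\theta)\le\theta^{2/3}\Phi(1)+C(\theta)\,\cD(1)^{1/2}\bigl(\cE(1)^{1/2}+\|\dvg w\|_{L^2(B_1)}\bigr).$$
If $w$ is a harmonic field with $\cE(1)=0$ and $\Phi(\theta)\ge\theta^{2/3}\Phi(1)>0$, then its three values at $0$ coincide.
\end{state}

\pf Let the minimum defining $\cE(1)$ be attained at $e_3$, and write $x=(x',x_3)$. Put $j=-[w^1,w^2]_{12}$, summed over sheets, and $f=(|D_3w|+|\dvg w|)|Dw|$. The symmetric matrix $B=(D_aw^b)_{a,b\le2}$ satisfies $B^2=(\tr B)B-(\det B)I$, and $\tr B=\dvg w-D_3w^3$. Hence, for any unit vector $\tau\perp e_3$,
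$$|D_\tau(w^1,w^2)|^2=j+O(f),\qquad|Dw|^2=2j+O(f).\leqno(1)$$
Fix $\eta\in C_c^\infty(-\frac12,\frac12)$ with $\eta\ge0$ and $\int\eta=1$. For $s\le\frac12$ let $A(s)=\int_{|x'|<s}\eta(x_3)\,j$. By 2.1, for a.e.\ $s$, $A(s)$ is the $\eta$-weighted average of $-\oint w^1dw^2$ over the horizontal circles of radius $s$. On almost every such circle, $w$ decomposes into closed $W^{1,2}$ curves, each covering the circle at most $q=3$ times \cite[Proposition 1.5]{DS11}. Wirtinger's inequality and (1) give
$$A(s)\le\frac{qs}2\Bigl(A'(s)+C\int_{|x'|=s}\eta f\Bigr).\leqno(2)$$
Integrating the resulting lower bound for $(s^{-2/3}A)'$, we obtain
$$A(\theta s)\le\theta^{2/3}A(s)+C\int_{B_1}f,\qquad0<s\le\tfrac12.\leqno(3)$$

Let $\psi(|x'|)=\int\zeta(x)\,dx_3$, so that $\psi'<0$ on $(0,\frac12)$. For $r\in\{\theta,1\}$, the function $r^{-1}\zeta(x/r)-\psi(|x'|/r)\eta(x_3)$ has zero integral in $x_3$. It therefore equals $D_3\phi$ for some $\phi\in C^\infty_c(B_1)$. By 2.2, $|\int jD_3\phi|\le C(\theta)\int_{B_1}f$. Together with (1) this gives
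$$\Bigl|\Phi(r)+2\int_0^{1/2}\psi'(s)A(rs)\,ds\Bigr|\le C(\theta)\int_{B_1}f.\leqno(4)$$
The first claim follows from (3), (4) and the Cauchy--Schwarz inequality.

Under the hypotheses of the second claim, $f=0$ and $w$ is independent of $x_3$. By (2), $s^{-2/3}A(s)$ is nondecreasing. By (4) it takes equal values at $s$ and $\theta s$ for all $s\in(0,\frac12)$, so it is a positive constant. If the values at $0$ did not all coincide, then near the axis $w$ would split into fields with at most two values. Applying (2) to these with $q=2$ would give $A(s)\le Cs$, a contradiction.

\begin{state}{5.2 Lemma.}
There is an absolute constant $\theta\in(0,\frac14)$ with the following property. Let $w_\ell\in\cW$ be continuous 3-valued functions converging uniformly on $B_1$ to a cylindrical field $\varphi$. Let $\sigma_\ell\to0$ be positive numbers with $\cE_{w_\ell}(1)\le\sigma_\ell^2$ and $\|\dvg w_\ell\|_{L^2(B_1)}=o(\sigma_\ell)$. Then $\cE_{w_\ell}(\theta)\le\frac14\theta^{2/3}\sigma_\ell^2$ for all large $\ell$.
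\end{state}

\pf It suffices to prove this along a subsequence of any given subsequence. By lower semicontinuity, the directions attaining $\cE_{w_\ell}(1)$ approach the axis of $\varphi$. After rotations we may assume that they all equal $e_3$, and that $\varphi$ has the form given before 4.5.

Let $\widetilde B_r$ be the connected triple cover of $B_r$ minus the $x_3$-axis. The values of $\varphi$ are distinct off the axis. So on any compact subset of $\widetilde B_1$ we can regard $w_\ell$, for large $\ell$, as a single-valued function. Put $g_\ell=(w_\ell^3-c_\ell)/\sigma_\ell$, where $c_\ell$ is the mean of $w^3_\ell$ over a fixed small ball in $\widetilde B_1$. Then $\int_{B_1}|Dg_\ell|^2\le1$, and $\Delta g_\ell=\sigma_\ell^{-1}D_3\dvg w_\ell$ weakly on compact subsets of $\widetilde B_1$. Hence a subsequence converges in $L^2_{\rm loc}(\widetilde B_1)$ to a harmonic function $g$ with $\int|Dg|^2\le1$. By the Sobolev--Poincar\'e inequality, the single-valued functions $|g_\ell|$ are bounded in $L^6(B_1)$. Thus their $L^2$ norms do not concentrate on the axis, and $g\in W^{1,2}(\widetilde B_1)$.

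The axis has zero capacity, so $g$ has an orthogonal expansion in homogeneous harmonic functions of finite energy on the triple cover. By separation of variables their degrees are $m/3+l$, with $m,l\ge0$ integers. Those of degree less than $\frac23$ are the constants and the functions $\operatorname{Re}(a(x_1+ix_2)^{1/3})$. The latter are exactly the functions $\xi\cdot\varphi$ with $\xi\perp e_3$. So there are $c\in\R$ and $\xi\perp e_3$ with
$$\int_{\widetilde B_{2\theta}}|g-c-\xi\cdot\varphi|^2\le C\theta^{3+4/3},$$
where $C$ is absolute. Apply 2.4 to $w_\ell$, with $e=e_3-\sigma_\ell\xi$, with the constant $c_\ell+\sigma_\ell c$, and with a cut-off function for $B_\theta\subset B_{2\theta}$. Since $|e|\ge1$,
$$\limsup_{\ell\to\infty}\sigma_\ell^{-2}\cE_{w_\ell}(\theta)\le C\theta^{-3}\int_{\widetilde B_{2\theta}}|g-c-\xi\cdot\varphi|^2\le C\theta^{4/3}.$$
Choose $\theta$ so that $C\theta^{2/3}<\frac14$.

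\medskip
We keep this $\theta$ from now on. The results so far yield a Liouville theorem.

\begin{state}{5.3 Corollary.}
Let $\varphi$ be a $q$-valued harmonic field on $\R^3$, $q\le Q$, with $D\varphi\not\equiv0$ and $\cD(R)\le CR^{2\alpha}$ for $R\ge1$. Then $q=Q=3$, $N\le\frac13$, and $D_e\varphi\equiv0$ for some unit vector $e$.
\end{state}

\pf By 1.5(2), $H(R)\le CR^{2\alpha}$ for $R\ge1$, and so $0<\lim_{R\uparrow\infty}N(R)\le\alpha$. Every blow-down of $\varphi$ is therefore nonzero and homogeneous of degree in $(0,\alpha]$. By 4.3 this forces $q=Q=3$, and by 4.5 every blow-down is cylindrical. By 2.6, $\cE(R)/H(R)\to0$ as $R\to\infty$. Lemma 5.2, applied to blow-down sequences, now gives $\cE(\theta R)\le\frac14\theta^{2/3}\cE(R)$ for all large $R$. For such $R$,
$$\cE(R)\le4^{-i}\theta^{2i/3}\cE(\theta^{-i}R)\le C4^{-i}R^{2/3}\to0\quad\text{as }i\to\infty .$$
So $\cE\equiv0$, and any limit as $R\to\infty$ of the minimizing directions serves as $e$.

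\section*{6\quad Regularity of $u$ when $n=3$}

In this section $n=3$ and $k$ is arbitrary.

\begin{state}{6.1 Lemma.}
There are $\eps_0>0$ and $C$, depending only on $k$ and $Q$, such that the following holds. If $w\in\cW$ is $q$-valued on $B_2$, with
$$w_{\rm av}(0)=0,\qquad|\dvg w|\le|w||Dw|,\qquad\sup|w|\le\eps_0,$$
then $\cD(r)\le Cr^{2\alpha}\sup|w|^2$ for $0<r\le1$.
\end{state}

\pf The ratio $\cD(1)/\Phi(1)$ has the same value $C_0$ for all cylindrical fields. By 5.1 there is an absolute constant $C_1$ such that any 3-valued function in $\cW$ with $k=1$ and $\cD(1)\le2C_0\Phi(1)$ satisfies
$$\theta^{-1/3}\Phi(\theta)^{1/2}\le\Phi(1)^{1/2}+C_1\bigl(\cE(1)^{1/2}+\|\dvg w\|_{L^2(B_1)}\bigr).\leqno(1)$$
For the given $w$ define
$$m_j=\theta^{-j\alpha}\max_\kappa\Bigl(\Phi_{w^{(\kappa)}}(\theta^j)^{1/2}+2C_1\,\cE_{w^{(\kappa)}}(\theta^j)^{1/2}\Bigr).$$
If $\eps_0$ is small, then $\cD(1)\le C\sup|w|^2$ by 2.4, and by 2.5
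$$\theta^{j\alpha}m_j\le C\theta^{j\nu}\sup|w|,\qquad j\ge0.\leqno(2)$$
We claim that for suitable $\eps_0$ and $j_0$, depending only on $k$ and $Q$,
$$m_{j+1}\le(1+j^{-2})\max_{0\le i\le j}m_i\qquad\text{for }j\ge j_0.\leqno(3)$$
Since $\prod(1+j^{-2})$ converges, (2) and (3) give $m_j\le C\sup|w|$ for all $j$, which proves the lemma.

If the claim is false, then (3) fails for a sequence $w_\ell$ with $\sup|w_\ell|\to0$, at indices $j=j_\ell\to\infty$. Let
$$v_\ell(x)=\frac{w_\ell(\theta^jx)}{\theta^{j\alpha}m_{j+1}(w_\ell)}.$$
The numbers $m_i$ computed for $v_\ell$ satisfy
$$m_1=1,\qquad m_i<(1+j^{-2})^{-1}\quad(-j\le i\le0).\leqno(4)$$
We may assume that $q$ is fixed, and that the maximum in $m_1$ is attained for a fixed row $\kappa$. By (4), Lemma 2.6 applies to $v_\ell$, and the limits $\varphi_s$ satisfy $\cD(R)\le CR^{2\alpha}$ for $R\ge1$. Since $m_1=1$ and the energies converge, some $\varphi=\varphi_s^{(\kappa)}$ has $D\varphi\not\equiv0$. If $Q\ge4$, this already contradicts 5.3.

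So $Q=3$, and by 5.3 $\varphi$ is 3-valued. Thus no splitting occurs in 2.6, and $v_\ell$ itself converges locally uniformly. In particular, by (2), $\sup_{B_{\theta^j}}|w_\ell|\le C\theta^{j\alpha}m_{j+1}(w_\ell)\le C\theta^{j\nu}$. Hence
$$\|\dvg v_\ell\|_{L^2(B_1)}\le C\theta^{j\nu}=o(j^{-3}).\leqno(5)$$
From here on $\Phi$, $\cE$ and $\cD$ without a subscript refer to $v^{(\kappa)}_\ell$. By 5.3 and 2.6, $\cE(1)\to0$ and $\cE(\theta)\to0$. So (4) yields $\Phi_\varphi(\theta)=\theta^{2/3}\ge\theta^{2/3}\Phi_\varphi(1)$. By the second part of 5.1 the values of $\varphi(0)$ coincide, and they vanish because $\varphi_{\rm av}(0)=0$. The blow-ups of $\varphi$ at $0$ then vanish at $0$, so they have positive degree, and 4.5 gives $\cN_\varphi(0)\ge\frac13$. But $N_\varphi\le\frac13$. Hence $\varphi$ is homogeneous of degree $\frac13$, and so it is cylindrical.

For large $\ell$ we may therefore use (1), and also Lemma 5.2 with $\sigma_\ell=\cE(1)^{1/2}+j^{-3}$. With (4) and (5) they give
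\begin{align*}
1&=\theta^{-1/3}\bigl(\Phi(\theta)^{1/2}+2C_1\cE(\theta)^{1/2}\bigr)\\
&\le\Phi(1)^{1/2}+2C_1\cE(1)^{1/2}+2C_1j^{-3}\le(1+j^{-2})^{-1}+2C_1j^{-3}.
\end{align*}
This is false for large $j$, so (3) holds.

\begin{state}{6.2 Theorem.}
Let $Q\ge3$, and let $u$ be a $Q$-valued $C^{1,\mu}$ function on $\Omega\subset\R^3$ whose graph is stationary in $\Omega\times\R^k$. Then $u$ is locally $C^{1,\alpha_Q}$; in particular $u$ is locally $C^{1,1/3}$ if $Q=3$. If $\Omega=B_1$ and $\sup|Du|\le\eps(k,Q)$, then
$$[Du]_{\alpha_Q,B_{1/2}}\le C(k,Q)\sup_{B_1}|Du|.$$
\end{state}

\pf Fix $x_0\in\Omega$, and replace $u$ by one of its pieces at $x_0$. For $x$ near $x_0$, form $w$ as in 1.3 with $p=(Du)_{\rm av}(x)$. By 1.4 and 2.7, the function $\Lambda w(\sigma\,\cdot)$ satisfies the hypotheses of 6.1, for a small $\sigma>0$ independent of $x$. Hence $\int_{B_r(x)}|D^2u|^2\le Cr^{1+2\alpha}$ for all $x$ near $x_0$ and all small $r$, and Morrey's lemma gives the first claim. If $\sup_{B_1}|Du|$ is small, the same argument applies to $u$ itself at every $x\in B_{3/4}$, with $\sigma=\frac18$, and gives the estimate.

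\medskip\noindent{\bf6.3 Remark:} By \cite[Theorems 1.1 and 1.3]{Sta26}, the derivative of a $Q$-valued $C^1$ harmonic function is a harmonic field. Lemma 6.1 applies to it after subtracting a constant and multiplying by a small number. So such functions on domains in $\R^3$ are also locally $C^{1,\alpha_Q}$. The example $\operatorname{Re}(x_1+ix_2)^{1+1/Q}$ shows that their optimal exponent is $\frac13$ for $Q=3$, and lies in $[\alpha_Q,1/Q]$ in general.

\section*{7\quad A frequency function for $Du$ and the case $n\ge4$}

\begin{state}{7.1 Lemma.}
Suppose $w\in\cW$, $|w(0)|=0$, $|\dvg w|\le C_0|x|^\mu|Dw|$, and $w$ does not vanish identically near $0$. Then there are $r_0>0$ and $C$, depending on $n,k,Q,\mu,C_0$, such that $e^{Cr^\mu}N/(1+N)$ is nondecreasing as long as $r<r_0$ and $B_r$ lies in the domain. Thus $\cN(0)\in(0,\infty]$ exists. If $\cN(0)\ge\alpha$, then $|w(x)|=O(|x|^\alpha)$. If $\cN(0)<\infty$, then the rescalings $w(r\,\cdot)/H(r)^{1/2}$ subconverge as $r\downarrow0$, in the sense of 2.6, to nonzero harmonic fields which are homogeneous of degree $\cN(0)$.
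\end{state}

\pf Write $d=\int_{B_r}|Dw|^2$, $h=\int_{\partial B_r}|w|^2$, $I=\int_{\partial B_r}w\cdot D_rw$ and $\eps=C_0r^\mu$. Then $N=rd/h$, $h'=(n-1)h/r+2I$ and $I^2\le hd'$. For small $r$, Lemma 2.5 gives $d\le rd'$. Its H\"older estimate, with $|w(0)|=0$ and the trace inequality for $|w|$, gives $h\le Crd$. Its proof shows that $h=0$ would force $d=0$. So $N$ is well defined and $N\ge c>0$.

In 2.3, sum over the rows and the coordinate directions, and let $\phi$ approximate the indicator function of $B_r$. For a.e.\ $r$ we get $|d-I|\le\eps^2d+\eps(hd')^{1/2}$, and hence
$$d\le2(hd')^{1/2},\qquad|d-I|\le2\eps(hd')^{1/2}.\leqno(1)$$
In 2.2 take $f=w^a$, $g=w^b$, $\phi=Y^c$ and sum over $a,b,c$. For each row, with $A=Dw$, this gives $\int M(A)\dvg Y=2\int(A^2-(\tr A)A):DY$. Let $Y$ approximate $x$ times the indicator function of $B_r$. Then
$$(1+C\eps)\,d'\ge\frac{n-2}rd+2\int_{\partial B_r}|D_rw|^2\ge\frac{n-2}rd+\frac{2I^2}h .$$
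By (1), $I^2\ge\max\{Id,d^2\}-C\eps hd'$. Therefore
$$(1+C\eps)\frac{d'}d\ge\frac{n-2}r+\frac2h\max\{I,d\}.\leqno(2)$$
Now $N'/N=d'/d-(n-2)/r-2I/h$. Combining this first with (2) and then with (1), we get
$$\frac{N'}N\ge-C\eps\frac{d'}d,\qquad\frac{d'}d\le\frac{2N'}N+\frac{C(1+N)}r.\leqno(3)$$
It follows that $N'\ge-Cr^{\mu-1}N(1+N)$, which is the stated monotonicity.

If $\cN(0)\ge\alpha$, then $N(r)\ge\alpha-Cr^\mu$. Integrating (2) gives $\cD(r)=O(r^{2\alpha})$, and 2.5 gives $|w(x)|=O(|x|^\alpha)$. If $\cN(0)<\infty$, then the second inequality in (3) bounds $d(Rr)/d(r)$ as $r\downarrow0$, for each fixed $R$. So 2.6 applies to the rescalings, with no splitting. Each limit has $H(1)=1$ and constant frequency $\cN(0)$, and is homogeneous by 1.5(2).

\begin{state}{7.2 Theorem.}
Let $n\ge4$ and $Q\ge3$, and let $u$ be a $Q$-valued $C^{1,\mu}$ function on $\Omega\subset\R^n$ whose graph is stationary in $\Omega\times\R^k$. There is a set $\Sigma\subset\Omega$ with $\dim_{\mathcal H}\Sigma\le n-4$ such that
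$$\limsup_{y\to x}\frac{\cG(Du(y),Du(x))}{|y-x|^{\alpha_Q}}<\infty\qquad\text{for every }x\in\Omega\setminus\Sigma .$$
\end{state}

\pf Every point lies in a ball with rational center and radius on which $u$ splits into its pieces at that point. Over each such ball the graph of the jet has at most $Q$ components, so only countably many pieces arise. We may therefore replace $u$ by one of them, and consider only the set $K$ where its jet has a single value.

For $x\in K$ let $p_x$ be the value of $Du(x)$, and let $w_x$ be given by 1.3 with $p=p_x$. If $w_x\equiv0$ near $0$, put $\cN(x)=\infty$. Otherwise 7.1 applies to $w_x$, with constants locally uniform in $x$, and we let $\cN(x)$ be its frequency at $0$. By 7.1 it suffices to bound the dimension of $\Sigma=\{x\in K:\cN(x)<\alpha\}$.

Let $x\in\Sigma$, and let $\varphi$ be a blow-up of $w_x$ along radii $r_\ell\downarrow0$. Its degree lies in $(0,\alpha)$, so $\varphi_{\rm av}=0$. Let $S(\varphi)$ be the subspace of directions along which $\varphi$ is invariant. For $e\in S(\varphi)$ and each row we have $D(e\cdot\varphi)=D_e\varphi=0$, so $e\cdot\varphi=0$ by homogeneity. If $\dim S(\varphi)\ge n-3$, then a nonzero row of $\varphi$ would define a homogeneous harmonic field on $\R^3$ of degree in $(0,\alpha)$. This contradicts 4.3 and 4.5. Hence
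$$\dim S(\varphi)\le n-4.\leqno(1)$$

Suppose $x_\ell\in K$, $(x_\ell-x)/r_\ell\to L_{p_x}y$ and $\liminf\cN(x_\ell)\ge\cN(x)$. The values of $\varphi(y)$ coincide, so they vanish. Also $L_{p_{x_\ell}}\to L_{p_x}$. By 2.6, for each $s>0$ the frequency of $w_{x_\ell}$ at radius $sr_\ell$ converges to the frequency of $\varphi$ in $B_s(y)$. The monotonicity in 7.1 then gives $\cN_\varphi(y)\ge\cN(x)$, and so $y\in S(\varphi)$ by 1.5(2).

With (1), an argument by contradiction now shows the following. For each $\delta>0$ and $x\in\Sigma$ there is $\eta>0$ such that, for every $r<\eta$, the set $\{x'\in K\cap B_r(x):\cN(x')\ge\cN(x)-\eta\}$ lies within distance $\delta r$ of an $(n-4)$-dimensional affine plane through $x$. Split $\Sigma$ into countably many sets, on each of which one value of $\eta$ works and $\cN$ varies by less than $\eta$. Each of these sets lies within $\delta r$ of an $(n-4)$-plane in every ball of radius $r<\eta$ centered on it. By the covering argument in \cite[\S3.4]{Sim96}, such a set has dimension at most $n-4+b(\delta)$, where $b(\delta)\to0$ as $\delta\to0$. Letting $\delta\to0$ completes the proof.

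\begin{thebibliography}{DMSV18}\small
\bibitem[Alm00]{Alm00} F.~J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.
\bibitem[B\"ar92]{Bar92} C. B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. 293 (1992).
\bibitem[Bra15]{Bra15} V. Branding, \emph{An estimate on the nodal set of eigenspinors on closed surfaces}, arXiv:1510.01200.
\bibitem[DFS11]{DFS11} C. De Lellis, M. Focardi and E. Spadaro, \emph{Lower semicontinuous functionals for Almgren's multiple valued functions}, Ann. Acad. Sci. Fenn. Math. 36 (2011).
\bibitem[DMSV18]{DMSV18} C. De Lellis, A. Marchese, E. Spadaro and D. Valtorta, \emph{Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps}, Comment. Math. Helv. 93 (2018).
\bibitem[DS11]{DS11} C. De Lellis and E. Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. 211 (2011).
\bibitem[DS15]{DS15} C. De Lellis and E. Spadaro, \emph{Multiple valued functions and integral currents}, Ann. Sc. Norm. Super. Pisa 14 (2015).
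\bibitem[FLPP01]{FLPP01} D. Ferus, K. Leschke, F. Pedit and U. Pinkall, \emph{Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates of harmonic 2-tori}, Invent. Math. 146 (2001).
\bibitem[HP70]{HP70} R. Harvey and J. Polking, \emph{Removable singularities of solutions of linear partial differential equations}, Acta Math. 125 (1970).
\bibitem[KMW26]{KMW26} B. Krummel, P. Minter and N. Wickramasekera, \emph{A branch set stratification for stationary varifolds with epsilon-regularity}, arXiv:2606.01511.
\bibitem[KW17]{KW17} B. Krummel and N. Wickramasekera, \emph{Fine properties of branch point singularities: Dirichlet energy minimizing multi-valued functions}, arXiv:1711.06222.
\bibitem[Luc26a]{Luc26a} M. Luchese, \emph{Perturbative Schauder estimates for $Q$-valued quasilinear elliptic systems and a sharp dimension bound for branch sets of stationary graphs}, arXiv:2609.12950.
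\bibitem[Luc26b]{Luc26b} M. Luchese, \emph{Sheetwise stationarity for stationary unions of $C^{1,\alpha}$ graphs}, arXiv:2611.26148.
\bibitem[Luc26c]{Luc26c} M. Luchese, \emph{$C^{1,\alpha}$ regularity of $W^{2,2}$ $Q$-valued maps with small Laplacian}, arXiv:2611.17317.
\bibitem[Sim93]{Sim93} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993).
\bibitem[Sim96]{Sim96} L. Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Birkh\"auser, 1996.
\bibitem[Sta26]{Sta26} S. Stanbury, \emph{Regularity of $Q$-valued $C^1$ harmonic functions with applications to stable minimal hypersurfaces}, arXiv:2611.14409.
\bibitem[SW16]{SW16} L. Simon and N. Wickramasekera, \emph{A frequency function and singular set bounds for branched minimal immersions}, Comm. Pure Appl. Math. 69 (2016); arXiv:1012.5028.
\end{thebibliography}

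\end{document}
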